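\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Multi-parameter Bourgain--Brezis inequalities]{Multi-parameter Bourgain--Brezis inequalities and Bergman spaces on the polydisc}
\author{Claude}
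\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Bourgain--Brezis inequality holds on a product of Euclidean spaces with an independent dilation in each factor. For every smooth matrix symbol $L$ invariant under these dilations, the inequality with exponent $1<p<\infty$ holds if and only if $p\ge p(L)$, where $p(L)$ is a fractional covering number computed from the kernel of $L$. With one factor the answer does not depend on $p$. With several factors, every rational number $\ge1$ occurs as $p(L)$. We obtain bounded solutions of product Hodge systems, and the Da Lio--Rivi\`ere--Wettstein inequality on the polydisc for all Carleson measures.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the identity
\begin{equation}\label{DRW}
(B^2(\D)+h^1(\D))\cap\Hol(\D)=A^2(\D)
\end{equation}
of Da Lio, Rivi\`ere and Wettstein \cite{DRW}. Han, Qiu and Wang \cite{HQW} proved that it persists for a boundary-touching radial weight exactly when the weight is a $(1,2)$-Carleson measure. These are one-dimensional forms of the inequality of Bourgain and Brezis \cite{BB03,BB07}: a field satisfying a suitable linear constraint has comparable norms in a critical negative Sobolev space $Y$ and in $L^1+Y$.

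In the one-parameter theory, the role of the constraint is to exclude Dirac masses. This is the cancellation condition of Van Schaftingen \cite{VS} (see also Stolyarov \cite{St22}), and it does not involve the exponent. The sum-space inequality in other critical spaces, asked for in \cite{BB07}, is the subject of \cite{BRWY} and of the recent preprints \cite{Ar1,Ar2,Cu,Dai}.

On the polydisc, and on any product space, each variable can be dilated separately. The one-parameter results cannot simply be applied in one variable after another, because the bounded solutions they provide depend nonlinearly on the data. We solve the multi-parameter problem for all smooth symbols. Excluding Dirac masses in each variable turns out to be insufficient: there is a critical exponent, which we compute.

\subsection{Main results}

Write $[N]=\{1,\dots,N\}$. Let $h^1(\D^N)$ be the space of separately harmonic functions on $\D^N$ with bounded $L^1$ means over the tori centred at $0$. For a positive measure $\mu$ on $\D^N$, let $B^p(\mu)$ and $A^p(\mu)$ be the spaces of separately harmonic and of holomorphic functions in $L^p(\mu)$. We call $\mu$ a \emph{$(1,p)$-Carleson measure} if $\|f\|_{L^p(\mu)}\le C\|f\|_{H^1(\D^N)}$.

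A separately harmonic function splits as $u=\sum_{\sigma\in\{\pm\}^N}\cQ_\sigma u$. Here $\cQ_\sigma u$ is holomorphic in $z_m$ if $\sigma_m=+$, and is antiholomorphic in $z_m$ and zero at $z_m=0$ if $\sigma_m=-$. We write $\cQ_+$ for the holomorphic part.

\begin{theorem}\label{thm-disc}
Let $1<p<\infty$. A positive measure $\mu$ on $\D^N$ is a $(1,p)$-Carleson measure if and only if
\begin{equation}\label{disc-ineq}
\|\cQ_+u\|_{L^p(\mu)}\le C\Big(\|u\|_{h^1}+\sum_{\sigma\ne+}\|\cQ_\sigma u\|_{L^p(\mu)}\Big),\qquad u\in h^1(\D^N).
\end{equation}
If all $\cQ_\sigma$ preserve $B^p(\mu)$, in particular if $\mu$ is radial in each variable, these conditions are equivalent to
\begin{equation}\label{stable}
(B^p(\mu)+h^1(\D^N))\cap\Hol(\D^N)=A^p(\mu).
\end{equation}
\end{theorem}

The case $N=1$, $p=2$ with $\mu$ radial is \cite[Theorem 1.1]{HQW}.

Our main result concerns general constraints. Let $X=\R^{n_1}\times\dots\times\R^{n_N}$, and let $X^\circ$ be the set of $\xi\in X$ with all $\xi_m\ne0$. A subscript $A\subset[N]$, as in $\xi_A$ or $X_A^\circ$, selects the variables in $A$. A function on $X^\circ$ is \emph{homogeneous} if it is unchanged when any one $\xi_m$ is multiplied by a positive number. Let $E,F$ be finite-dimensional complex Hilbert spaces, and let
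\[
L:X^\circ\to\mathrm{Hom}(E,F)
\]
be smooth and homogeneous. We denote by $L(D)$ the Fourier multiplier with this symbol, and by $\cS_0$ the space of functions $h$ with $\widehat h\in C_c^\infty(X^\circ)$.

Fix smooth radial functions $\widehat\phi_m$ on $\R^{n_m}$, equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$. Put $\widehat\psi_m(\xi)=\widehat\phi_m(\xi)-\widehat\phi_m(2\xi)$ and $\psi=\psi_1\otimes\dots\otimes\psi_N$. For $y\in(2^\Z)^N$ write $\psi_y(x)=\psi(x_1/y_1,\dots,x_N/y_N)$ and $y^n=\prod y_m^{n_m}$. For $1<p,q<\infty$ the critical space $Y=Y_{p,q}$ is defined by
\[
\|h\|_Y=\Big\|\Big(\sum_y\big|y^{-n/p}\,\psi_y*h\big|^q\Big)^{1/q}\Big\|_{L^p(X)} .
\]
We interpret $\psi_y*L(D)h$ as $(L(D)\psi_y)*h$. Two cases are classical; they follow by applying the usual one-variable characterizations in each variable.
\begin{itemize}
\item $\|h\|_{Y_{p,2}}\asymp\|\mathcal Ih\|_{L^p}$, where $\mathcal I=\prod_m(-\Delta_m)^{-n_m/(2p')}$.
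\item If all $n_m=1$ and $u$ is the Poisson integral of a finite measure $h$ on the product $\hh^N$ of upper half planes, then
\[
\|h\|_{Y_{p,p}}^p\asymp\int_{\hh^N}|u|^p\prod_m y_m^{p-2}\,dx\,dy .
\]
\end{itemize}

Let $M$ be a nonempty finite set. A family $\cD$ of subsets of $M$ is \emph{hereditary} if it contains all subsets of its members. Its \emph{fractional covering number} is
\[
\rho(\cD)=\inf\Big\{\sum_{A\in\cD}w_A\ \Big|\ w_A\ge0,\ \sum_{A\ni m}w_A\ge1\text{ for all }m\in M\Big\}\in[1,\infty].
\]
For a function $v$ of variables $(\xi_m)_{m\in M}$, let $\cD(v)$ be the smallest hereditary family such that $v=\sum_{A\in\cD(v)}v_A$ with each $v_A$ depending only on $\xi_A$.

\begin{definition*}
A \emph{null section} of $L$ consists of a nonempty set $M\subset[N]$, a point $\eta\in X^\circ_{[N]\setminus M}$, and a smooth homogeneous function $v:X_M^\circ\to E$, not identically zero, such that $L(\xi,\eta)v(\xi)=0$ for all $\xi\in X_M^\circ$. The \emph{critical exponent} $p(L)$ is the largest value of $\rho(\cD(v))$ over all null sections, and is $1$ if there are none.
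\end{definition*}

\begin{theorem}\label{thm-main}
Let $1<p,q<\infty$. The inequality
\begin{equation}\label{BB}
\|h\|_Y\le C\big(|h|(X)+\|L(D)h\|_Y\big)
\end{equation}
holds for all finite $E$-valued measures $h$ on $X$ if and only if $p\ge p(L)$.

If $p<p(L)$, it fails on $\cS_0$. If some null section with $M=[N]$ has $\rho(\cD(v))>p$, it fails even for $h\in\cS_0$ with $L(D)h=0$.
\end{theorem}

The operator $L(D)$ is bounded on $Y$. Hence \eqref{BB} gives the sum-space inequality
\begin{equation}\label{sum}
\|f\|_Y\le C\|f\|_{L^1+Y}\qquad\text{whenever }L(D)f=0 .
\end{equation}

The exponent $p(L)$ is infinite exactly when some null section is independent of one of its variables. So it is finite exactly when $\bigcap_{\xi_m}\ker L(\xi)=\{0\}$ for every $m$ and all values of the other variables, and then $p(L)\le N$. For $N=1$ this is the usual cancellation condition, and we claim no novelty for one-parameter Hodge systems.

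For the dual statement put $r=p'$. Let $\mathcal W^r$ be the space of functionals $h\mapsto\langle G,\mathcal Ih\rangle$ on $\cS_0$ with $G\in L^r$, normed by $\|G\|_r$. This is the critical Sobolev space with $n_m/r$ derivatives in the $m$-th variable. The identities in the next statement are identities of functionals on $\cS_0$.

\begin{corollary}\label{cor-dual}
The following holds if and only if $r'\ge p(L)$: every $E$-valued $\varphi\in\mathcal W^r$ can be written as $\varphi=b+L(D)^*\theta$ with
\[
\|b\|_{L^\infty}+\|b\|_{\mathcal W^r}+\|\theta\|_{\mathcal W^r}\le C\|\varphi\|_{\mathcal W^r}.
\]
In particular, let $1<r<\infty$, and let $\varphi\in\mathcal W^r$ be a differential form of degree $l_m\ge1$ in the $m$-th variable for each $m$. Then $d_1\cdots d_Nb=d_1\cdots d_N\varphi$ for some $b\in L^\infty\cap\mathcal W^r$.
\end{corollary}

Let $\mathcal R_m$ be the vector Riesz transform in the $m$-th variable. Put $\mathcal R_A=\bigotimes_{m\in A}\mathcal R_m$, with $\mathcal R_\emptyset$ the identity.

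\begin{corollary}\label{cor-ex}
Let $1<p,q<\infty$.
\begin{enumerate}
\item[(i)] Let $1\le k\le N$. If $p\ge N/k$, then
\[
\|u\|_Y\le C\sum_{|A|\le k}\|\mathcal R_Au\|_{L^1+Y},\qquad u\in\cS_0 .
\]
If $p<N/k$, this fails even with $L^1$ in place of $L^1+Y$.
\item[(ii)] Let $N\ge2$. The pluriharmonic functions in $h^1(\hh^N)$ embed continuously in $L^p(\hh^N,\prod y_m^{p-2}dx\,dy)$ if and only if $p\ge N/(N-1)$.
\item[(iii)] Let $n\ge2$. The inequality
\[
\|\nabla_1\nabla_2u\|_{L^{n/(n-1)}}\le C\big(\|\Delta_2\nabla_1^2u\|_{L^1}+\|\Delta_1\nabla_2^2u\|_{L^1}\big)
\]
holds for all Schwartz functions on $\R^n\times\R^n$ if and only if $n=2$.
\end{enumerate}
\end{corollary}

For $N=n_1=1$ and $p=q=2$, part (i) is the inequality of \cite{DRW} on the line.

\subsection{Sketch of the proof}

At most locations and scales, a finite measure either has little mass or looks like a single point mass. This principle comes from Ayoush, Stolyarov and Wojciechowski \cite{ASW} and Stolyarov \cite{St22,St24}. We use it in a form that tensorizes.

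On each dyadic cube of the $m$-th factor we draw a centre at random from the $m$-th marginal of $|h|$. For a dyadic rectangle $R$ and $A\subset[N]$, a number $\beta_A(R)$ measures the mass near $R$ that is off centre in all variables of $A$. By Finner's inequality, $\min_{A\in\cD}\beta_A$ belongs to $\ell^p$ as soon as $\rho(\cD)\le p$.

Up to such an error, $h$ is therefore concentrated near $R$ on a union of coordinate planes, indexed by a family with covering number larger than $p$. When $p\ge p(L)$, such a measure can be recovered locally from $L(D)h$.

Conversely, a null section gives counterexamples through linear programming duality. This step is modelled on the extremal constructions for hypergraphs in \cite{FK,AGM}.

\section{Preliminaries on fractional covers}

Let $v$ be a function on a product $\prod_{m\in M}\Gamma_m$ with a base point $*$. Its mixed differences are
\[
\delta_Av(\xi)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}v(\xi_{A'},*_{M\setminus A'}),
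\]
and
\begin{equation}\label{expand}
v=\sum_{A\subset M}\delta_Av .
\end{equation}
For hereditary $\cD$, let $\cF_\cD$ be the space of sums $\sum_{A\in\cD}v_A(\xi_A)$. The operator $\delta_A$ annihilates any function that is independent of a variable in $A$. Hence $v\in\cF_\cD$ if and only if $\delta_Av=0$ for all $A\notin\cD$. In particular $\cD(v)$ is well defined.

\begin{lemma}\label{lem-LP}
Let $\cD$ be a hereditary family of subsets of $M$.
\begin{enumerate}
\item[(i)] If $\rho(\cD)\le p$, there are $w_A\ge0$, $A\in\cD$, with $\sum_Aw_A=p$ and $\sum_{A\ni m}w_A=1$ for every $m$.
\item[(ii)] If $\rho(\cD)>p$, there are $s_m\ge0$ with $\sum_ms_m>p$ and $\sum_{m\in A}s_m\le1$ for every $A\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start from an optimal cover. If $m$ is covered with total weight larger than $1$, move part of the weight of each $A\ni m$ to $A\setminus\{m\}$. Finally add the missing weight to $\emptyset$.

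(ii) If some $m$ lies in no member of $\cD$, take $s_m=p+1$ and all other $s_k=0$. Otherwise use linear programming duality.
\end{proof}

We use Finner's inequality \cite{Fi}. On a product of $\sigma$-finite measure spaces, let $g_i\ge0$ depend only on the variables in $A_i$. Let $w_i\ge0$ satisfy $\sum_{i:\,m\in A_i}w_i=1$ for each variable $m$. Then
\begin{equation}\label{finner}
\int\prod_ig_i^{w_i}\le\prod_i\Big(\int g_i\Big)^{w_i},
\end{equation}
where on the right $g_i$ is integrated in the variables of $A_i$ only.

\begin{lemma}\label{lem-tensor}
For $m\in M$, let $K_m(\xi_m)\subset E_m$ be subspaces of finite-dimensional Hilbert spaces with $\bigcap_{\xi_m}K_m(\xi_m)=\{0\}$. If $v\ne0$ and $v(\xi)\in E_0\otimes\bigotimes_mK_m(\xi_m)$ for all $\xi$, then $M\in\cD(v)$.
\end{lemma}

\begin{proof}
For each $m$ choose finitely many points $\xi_m^i$ with $\bigcap_iK_m(\xi_m^i)=\{0\}$. Let $P_i$ be the orthogonal projection onto $K_m(\xi_m^i)^\perp$, and put
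\[
S_mv=\Big(\sum_iP_i\Big)^{-1}\sum_iP_i\,v|_{\xi_m=\xi_m^i},
\]
with the matrices acting on the $m$-th tensor factor. The operators $S_m$ commute, $S_mv=0$, and $S_m$ fixes every function independent of $\xi_m$. If $M\notin\cD(v)$, then $v$ is a sum of functions each independent of some variable. This gives $v=\prod_m(1-S_m)v=0$, a contradiction.
\end{proof}

\section{An estimate for positive measures}\label{sec-pos}

In this section each factor $X_m$ is either $\R^{n_m}$ or $\T$; in the second case $n_m=1$. A dyadic cube $I\subset X_m$ has centre $x_I$ and side $\ell_I$. On $\T$ we use dyadic arcs and normalized length. Fix exponents $\gamma_m\ge n_m$.

Let $\pi$ be a probability measure on $\prod X_m$. Let $\nu_m$ be a probability measure on $X_m$ such that the $m$-th marginal of $\pi$ is at most $2\nu_m$. Dropping the index $m$, put
\[
\omega(I,t)=\Big(1+\frac{|t-x_I|}{\ell_I}\Big)^{-\gamma},\qquad a(I)=\int\omega(I,t)\,d\nu(t)\in(0,1].
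\]
The centre for $I$ is drawn from the probability measure $\nu^I=\omega(I,\cdot)\nu/a(I)$, and we set
\[
\kappa(I,t)=\omega(I,t)\int\min\Big(1,\frac{|t-c|}{\ell_I}\Big)\,d\nu^I(c)\le\omega(I,t).
\]
For a dyadic rectangle $R=I_1\times\dots\times I_N$ and $A\subset[N]$ define
\[
\beta_A(R)=\int\prod_{m\in A}\kappa(I_m,t_m)\prod_{m\notin A}\omega(I_m,t_m)\,d\pi(t).
\]
These numbers decrease as $A$ increases. Finally, for $1<p<\infty$, put
\begin{equation}\label{def-e}
e(R)=\max_{\cD:\ \rho(\cD)\le p}\ \min_{A\in\cD}\beta_A(R),
\end{equation}
where $\cD$ runs over hereditary families of subsets of $[N]$. Note that $e\ge\beta_{[N]}$.

\begin{proposition}\label{prop-pos}
With constants independent of $\pi$ and the $\nu_m$, we have
\begin{equation}\label{e-lp}
\sum_Re(R)^p\le C .
\end{equation}
If $X_m=\R^{n_m}$ and $\gamma_m>n_m$ for all $m$, then also
\begin{equation}\label{e-TL}
\Big\|\sum_Re(R)\,|R|^{-1/p}\,1_R\Big\|_{L^p}\le C .
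\end{equation}
\end{proposition}

We begin with an estimate in one factor.

\begin{lemma}\label{lem-schur}
For $0<\varepsilon<1$ and every $t$, we have $\sum_I\kappa(I,t)\,a(I)^\varepsilon\le C_\varepsilon$.
\end{lemma}

\begin{proof}
Fix $c\ne t$. Put $r=|t-c|$ and $V(r)=\nu\{s:|s-t|\le r\}$, and let
\[
D_I=1+\frac{|x_I-t|+r}{\ell_I}.
\]
We have $\omega(I,s)\ge D_I^{-\gamma}$ when $|s-t|\le r$, so $a(I)\ge V(r)D_I^{-\gamma}$. Since $|x_I-t|+r\le3\max(|x_I-t|,|x_I-c|)$, the smaller of $\omega(I,t)$ and $\omega(I,c)$ is at most $3^\gamma D_I^{-\gamma}$. Therefore
\[
\omega(I,t)\,\omega(I,c)\,a(I)^{\varepsilon-1}\le3^\gamma\big(\omega(I,t)+\omega(I,c)\big)D_I^{-\gamma\varepsilon}\,V(r)^{\varepsilon-1}.
\]
The number $D_I$ is at least each of $1+r/\ell_I$, $1+|x_I-t|/\ell_I$ and $1+|x_I-c|/\ell_I$. As $\gamma+\gamma\varepsilon/2>n$, the sum of the right-hand side over the cubes of side $\ell$ is at most
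\[
C(1+r/\ell)^{-\gamma\varepsilon/2}\,V(r)^{\varepsilon-1}.
\]
Multiply by $\min(1,r/\ell)$, sum over dyadic $\ell$, and integrate in $c$. This gives
\[
\sum_I\kappa(I,t)\,a(I)^\varepsilon\le C\int V(|t-c|)^{\varepsilon-1}\,d\nu(c).
\]
Since $\nu\{c:V(|t-c|)\le s\}\le s$ for all $s>0$, the last integral is at most $\int_0^1s^{\varepsilon-1}ds=1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pos}]
Write $a_m=a(I_m)$, $\alpha=(p-1)/2$ and $\varepsilon=\min(1/2,\alpha/N)$. We prove the following strengthening of \eqref{e-lp}:
\begin{equation}\label{e-gain}
\sum_Re(R)^p\,\big(\min_ma_m\big)^{-\alpha}\le C .
\end{equation}
It suffices to treat one family $\cD$ in \eqref{def-e}, and by symmetry only the rectangles with $a_1=\min_ma_m$. Take the weights of Lemma \ref{lem-LP}(i). The corresponding term is at most
\[
a_1^{-\alpha-(N-1)\varepsilon}\prod_{m\ge2}a_m^\varepsilon\ \prod_{A\in\cD}\beta_A(R)^{w_A}.
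\]
Fix $I_1$. Let $\theta_A=\kappa(I_1,\cdot)$ if $1\in A$, and $\theta_A=\omega(I_1,\cdot)$ otherwise. Since $\omega\le1$,
\[
\beta_A(R)\le g_A:=\int\theta_A(t_1)\prod_{m\in A\setminus\{1\}}\kappa(I_m,t_m)\,d\pi(t).
\]
The function $g_A$ depends only on the $I_m$ with $m\in A\setminus\{1\}$. Give the cube $I_m$ mass $a_m^\varepsilon$ for $m\ge2$. By Lemma \ref{lem-schur}, the integral of $g_A$ in its own variables is at most $C\int\theta_A\,d\nu_1$. The sets containing $1$ have total weight $1$, and the others have total weight $p-1$. So \eqref{finner} gives
\[
\sum_{I_2,\dots,I_N}\ \prod_{m\ge2}a_m^\varepsilon\prod_A\beta_A(R)^{w_A}\le C\,a_1^{p-1}\int\kappa(I_1,t)\,d\nu_1(t).
\]
The total power of $a_1$ is now $p-1-\alpha-(N-1)\varepsilon\ge\varepsilon$. Summing over $I_1$ with Lemma \ref{lem-schur} proves \eqref{e-gain}.

To prove \eqref{e-TL}, let $\mathcal G_{m,k}$, $k\ge0$, be the set of cubes in $X_m$ with $2^{-k-1}<a(I)\le2^{-k}$. Because $\gamma_m>n_m$, for every cube $I$ and every dyadic $\ell\le\ell_I$ we have
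\[
\sum_{I'\subset I,\ \ell_{I'}=\ell}\omega(I',t)\le C\,\omega(I,t).
\]
Integrating against $\nu_m$ shows that a cube of $\mathcal G_{m,k}$ contains at most $2C$ cubes of $\mathcal G_{m,k}$ of each size. Passing to maximal cubes, we get
\[
\sum_{I'\in\mathcal G_{m,k},\ I'\subset I}|I'|\le C|I|\qquad\text{for every dyadic cube }I.
\]
Let $\mathcal G_{\mathbf k}$ be the set of rectangles with $I_m\in\mathcal G_{m,k_m}$ for all $m$, and let $\langle g\rangle_R$ be the mean of $g\ge0$ on $R$. The dyadic Carleson embedding theorem, applied in each variable, gives
\[
\sum_{R\in\mathcal G_{\mathbf k}}|R|\,\langle g\rangle_R^{p'}\le C\|g\|_{p'}^{p'}.
\]
By H\"older's inequality and \eqref{e-gain},
\[
\sum_Re(R)\,|R|^{1/p'}\langle g\rangle_R\le C\|g\|_{p'}\sum_{\mathbf k}2^{-\alpha\max_mk_m/p}\le C\|g\|_{p'} .
\]
Duality gives \eqref{e-TL}.
\end{proof}

\section{The polydisc case}

For a dyadic arc $I$, let $W_I=\{re^{i\vartheta}: e^{i\vartheta}\in I,\ \ell_I/2<1-r\le\ell_I\}$. For $R=\prod I_m$ put $W_R=\prod W_{I_m}$ and $|R|=\prod\ell_{I_m}$. The sets $W_R$ partition $\D^N$.

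\begin{proof}[Proof of Theorem \ref{thm-disc}]
Applied to $u\in H^1$, the inequality \eqref{disc-ineq} says that $\mu$ is a $(1,p)$-Carleson measure. Conversely, assume that it is. Testing on $\prod_m(1-\bar\zeta_mz_m)^{-2}$ with $\zeta\in W_R$ gives
\begin{equation}\label{box}
\mu(W_R)\le C|R|^p .
\end{equation}
Let $u$ be the Poisson integral of a measure $h$ on $\T^N$ of total variation $1$. Then $\cQ_\sigma u(z)=\int\prod_mk^{\sigma_m}(z_m,t_m)\,dh(t)$, where
\[
k^+(z,t)=\frac1{1-\bar tz},\qquad k^-(z,t)=\bar z\,b_z(t)\,k^+(z,t),\qquad b_z(t)=\frac{t-z}{1-\bar zt}.
\]
We use Section \ref{sec-pos} with $\gamma_m=1$ and $\pi=|h|$. For $\nu_m$ we take the average of the $m$-th marginal of $\pi$ and normalized arc length.

{\flushleft\bf Claim.} In each factor, for $z\in W_I$ there is $\tau(z)$ with $|\tau(z)|\le2$ and
\[
|k^+(z,t)-\tau(z)k^-(z,t)|\le C\,\kappa(I,t)/\ell_I,\qquad t\in\T.
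\]

If $I=\T$, take $\tau=0$; here $|k^+|\le2$, and $\kappa$ is bounded below because $\nu$ dominates half the normalized arc length. Otherwise $|z|\ge1/2$. For $c\in\T$ put $\tau_c=1/(\bar zb_z(c))$. Then
\[
|k^+-\tau_ck^-|=|k^+|\,|b_z(t)-b_z(c)|\le C\,\frac{\omega(I,t)}{\ell_I}\min\Big(1,\frac{|t-c|}{\ell_I}\Big).
\]
The claim follows with $\tau=\int\tau_c\,d\nu^I(c)$.

Integrate $\prod_m\big(k^+-\tau(z_m)k^-\big)(z_m,t_m)$ against $h$ and expand the product. We get
\[
|\cQ_+u(z)|\le2^N\sum_{\sigma\ne+}|\cQ_\sigma u(z)|+C\,\frac{\beta_{[N]}(R)}{|R|},\qquad z\in W_R .
\]
Together with \eqref{box} and \eqref{e-lp}, this proves \eqref{disc-ineq}.

Now suppose that the $\cQ_\sigma$ preserve $B^p(\mu)$. For $\mu$ radial in each variable, this follows from M. Riesz's theorem on each torus. Assume \eqref{disc-ineq}, and let $f=g+u$ be holomorphic with $g\in B^p(\mu)$ and $u\in h^1$. For $\sigma\ne+$ we have $\cQ_\sigma u=-\cQ_\sigma g\in L^p(\mu)$. Hence $f=\cQ_+g+\cQ_+u\in L^p(\mu)$, which proves \eqref{stable}. Conversely, \eqref{stable} gives $H^1\subset L^p(\mu)$, and this inclusion is bounded by the closed graph theorem.
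\end{proof}

\section{The Euclidean case}

We use the convention $\widehat h(\xi)=\int e^{-i\xi\cdot t}dh(t)$. A subset of $C_c^\infty(X^\circ)$ is \emph{bounded} if its members have a common compact support and each derivative is uniformly bounded. The following proposition recovers $h$ from $L(D)h$ when $h$ is carried by certain coordinate planes through a point $c$.

\begin{proposition}\label{prop-kernel}
Let $1<p<\infty$ and $p\ge p(L)$. Let $\cD$ be a hereditary family of subsets of $[N]$ with $\rho(\cD)>p$. There is a bounded family $(k_c)_{c\in X}$ in $C_c^\infty(X^\circ;\mathrm{Hom}(F,E))$ such that
\[
K_c(t)=\int\big(\widehat\psi(\xi)\,\mathrm{Id}-k_c(\xi)L(\xi)\big)e^{-i\xi\cdot t}\,d\xi
\]
vanishes whenever $\{m:t_m\ne c_m\}\in\cD$.
\end{proposition}

\subsection{The derivation of \eqref{BB} from Proposition \ref{prop-kernel}}

Let $p\ge p(L)$ and $|h|(X)=1$. We use Section \ref{sec-pos} with $\pi=|h|$, with $\nu_m$ its marginals, and with $\gamma_m=n_m+1$. Let $\mathcal M$ be the composition of the Hardy--Littlewood maximal operators of the $N$ factors. By the Fefferman--Stein inequality \cite{FS} in each factor, $\mathcal M$ is bounded on $L^p(\ell^q)$.

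Let $\cD$ be as in Proposition \ref{prop-kernel}. We first show that, uniformly in $c$,
\begin{equation}\label{hadamard}
|K_c(t)|\le C\prod_m(1+|t_m|)^{-\gamma_m}\sum_{A\notin\cD}\ \prod_{m\in A}\min(1,|t_m-c_m|).
\end{equation}
The functions $K_c$ form a bounded set in the Schwartz space. Given $t$, let $A_0=\{m:|t_m-c_m|\ge1\}$. Apply \eqref{expand} in the variables outside $A_0$, with base point $c$. The term indexed by $A'$ vanishes if $A_0\cup A'\in\cD$. In any case, by the mean value theorem, it is at most
\[
C\prod_m(1+|t_m|)^{-\gamma_m}\prod_{m\in A'}|t_m-c_m|.
\]
This proves \eqref{hadamard}.

By the definition of $K_c$,
\[
\int\widehat\psi\,\widehat h\,d\xi=\int k_cL\widehat h\,d\xi+\int K_c\,dh .
\]
The left side is a constant multiple of $\psi*h(0)$. There is a finite set $J\subset\Z^N$ such that $\sum_{j\in J}\widehat\psi(2^j\xi)=1$ on the supports of all $k_c$, where dilations act coordinatewise. So the first term on the right is at most $C\sum_{j\in J}\mathcal M(\psi_{2^j}*L(D)h)(0)$, whatever $c$ is.

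Let $R=\prod I_m$ be a dyadic rectangle with side lengths $y$, and let $x\in R$. Translate and dilate the preceding estimate; this is allowed because $L$ is homogeneous. Then average over the centre $c$ with respect to $\bigotimes_m\nu_m^{I_m}$. By \eqref{hadamard},
\begin{equation}\label{pointwise}
|\psi_y*h(x)|\le C\sum_{j\in J}\mathcal M(\psi_{2^jy}*L(D)h)(x)+C\sum_{A\notin\cD}\beta_A(R).
\end{equation}
There are finitely many families, so $C$ and $J$ can be taken independent of $\cD$.

For each $R$ we now choose
\[
\cD=\{A:\beta_A(R)>e(R)\}.
\]
This family is hereditary, and $\rho(\cD)>p$ by \eqref{def-e}. The last sum in \eqref{pointwise} is then at most $2^Ne(R)$. Multiply \eqref{pointwise} by $y^{-n/p}=|R|^{-1/p}$ and take the $L^p(\ell^q)$ norm. The maximal inequality and \eqref{e-TL} give \eqref{BB}.

The same maximal bound shows that every smooth homogeneous multiplier is bounded on $Y$, as was used in \eqref{sum}.

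\subsection{The proof of Proposition \ref{prop-kernel}}

A \emph{grid} is a product $\Gamma=\prod\Gamma_m$ of finite nonempty sets, in which each element of $\Gamma_m$ is labelled by a nonzero vector of $\R^{n_m}$. Labels may be repeated. Through the labels, $L$ is defined on $\Gamma$. Put
\[
\cN_\cD(\Gamma)=\{v:\Gamma\to E\mid v\in\cF_\cD,\ Lv=0\text{ on }\Gamma\}.
\]
We call $\cD$ \emph{rigid} if there is a grid $\Xi$ such that $\cN_\cD(\Gamma)=\{0\}$ for every grid $\Gamma\supset\Xi$.

\begin{lemma}\label{lem-rigid}
If $1<p<\infty$ and $p\ge p(L)$, then every hereditary family with $\rho(\cD)>p$ is rigid.
\end{lemma}

The lemma is proved in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop-kernel}]
If $\cD$ is empty, take $k_c=0$. Otherwise let $\Xi$ be given by Lemma \ref{lem-rigid}. After enlarging it, we may assume that each $\Xi_m$ has $d$ elements, with labels $\zeta_m^1,\dots,\zeta_m^d$. Adjoin one more element with label $\zeta_m^0=\xi_m$. For $\iota\in\{0,\dots,d\}^N$ write $\zeta^\iota=(\zeta_m^{\iota_m})_m$, and write $\zeta=(\zeta_m^i)_{m\in[N],\,i\ge1}$.

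The map $v\mapsto(L(\zeta^\iota)v(\iota))_\iota$ is injective on the fixed finite-dimensional space of functions of class $\cF_\cD$ on $\{0,\dots,d\}^N$. By compactness it stays injective for $\xi$ near $\operatorname{supp}\widehat\psi$ and $\zeta$ in a small neighbourhood $U$ of the original labels. An injective matrix $T$ has the left inverse $(T^*T)^{-1}T^*$, which is smooth in $T$. So there are smooth matrices $G_\iota$ such that every $v\in\cF_\cD$ on $X^\circ$ satisfies
\[
v(\xi)=\sum_\iota G_\iota(\xi,\zeta)L(\zeta^\iota)v(\zeta^\iota).
\]
If $\{m:t_m\ne c_m\}\in\cD$, this applies to $v(\xi)=e^{-i\xi\cdot(t-c)}v_0$ for any $v_0\in E$. Hence
\[
e^{-i\xi\cdot t}\,\mathrm{Id}=\sum_\iota e^{i(\zeta^\iota-\xi)\cdot c}\,G_\iota(\xi,\zeta)\,L(\zeta^\iota)\,e^{-i\zeta^\iota\cdot t}.
\]
Choose $\chi\in C_c^\infty(U)$ with integral $1$. Multiply by $\widehat\psi(\xi)\chi(\zeta)$ and integrate in $\xi$ and $\zeta$. In the term indexed by $\iota$, integrate first over all variables other than $\lambda=\zeta^\iota$. We obtain $K_c(t)=0$ with $k_c=\sum_\iota k_{c,\iota}$, where
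\[
k_{c,\iota}(\lambda)=e^{i\lambda_B\cdot c_B}\int e^{-i\xi_B\cdot c_B}H_\iota(\lambda,\xi_B)\,d\xi_B,\qquad B=\{m:\iota_m\ne0\}.
\]
Here $H_\iota\in C_c^\infty(X^\circ\times X_B^\circ)$ does not depend on $c$. The integral and its $\lambda$-derivatives decay faster than any power of $|c_B|$, while each derivative of the first factor costs one power. So the family $(k_c)$ is bounded.
\end{proof}

\subsection{The necessity of $p\ge p(L)$}\label{sec-nec}

Let $(M,\eta,v)$ be a null section with $\rho(\cD(v))>p$, and put $B=[N]\setminus M$. We may assume $|\eta_m|=1$ for $m\in B$. Take the numbers $s_m$, $m\in M$, from Lemma \ref{lem-LP}(ii). For $T\ge1$ put
\[
T_m=\lceil T^{s_m}\rceil,\qquad\Pi=\prod_{m\in M}T_m,
\]
so that $\Pi^{1/p}/T\to\infty$ as $T\to\infty$. Let
\[
\Lambda_m(\xi_m)=\sum_{j=0}^{T_m+1}\widehat\psi_m(2^{-j}\xi_m)=\widehat\phi_m(2^{-T_m-1}\xi_m)-\widehat\phi_m(2\xi_m).
\]
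Fix a nonzero smooth function $\widehat g_0$ supported in the unit ball of $X_B$. For $0<\varepsilon<1/4$ put $\widehat g(\xi_B)=\widehat g_0((\xi_B-\eta)/\varepsilon)$. Define $h\in\cS_0$ by
\[
\widehat h(\xi)=v(\xi_M)\,\widehat g(\xi_B)\prod_{m\in M}\Lambda_m(\xi_m).
\]
If $B$ is empty we omit $g$, and then $L(D)h=0$. The constants below are independent of $T$ and $\varepsilon$.

{\flushleft\bf Claim A.} $\|h\|_{L^1}\le CT$.

Write $v=\sum_{A\in\cD(v)}\delta_Av$. The inverse Fourier transform of $\delta_Av\prod_{m\in A}\Lambda_m$ is a sum of $\prod_{m\in A}(T_m+2)\le4^NT$ dilates of one Schwartz function, all with the same $L^1$ norm. The inverse transforms of the remaining $\Lambda_m$ and of $\widehat g$ have bounded $L^1$ norms. This proves Claim A.

{\flushleft\bf Claim B.} $\|h\|_Y\ge c\,\Pi^{1/p}\|g\|_p$.

Let $y_m=1$ for $m\in B$, and $y_m=2^{-j_m}$ with $1\le j_m\le T_m$ for $m\in M$. Then
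\[
\psi_y*h(x)=\Phi(x_M/y_M)\,g(x_B),\qquad\widehat\Phi=v\prod_{m\in M}\widehat\psi_m\ne0 .
\]
The function $|\Phi|$ is bounded below on a set of positive measure contained in a product of dyadic annuli. The $\Pi$ dilates of this set by the scales $y_M$ are disjoint. Each of them contributes at least $c\|g\|_p^p$ to $\|h\|_Y^p$, which proves Claim B.

{\flushleft\bf Claim C.} $\|L(D)h\|_Y\le C\varepsilon\,\Pi^{1/p}\|g\|_p$.

Only the scales with $y_m=1$ for $m\in B$ and $-1\le j_m\le T_m+2$ for $m\in M$ contribute. Since $L(\xi_M,\eta)v(\xi_M)=0$, the function $L(\xi_M,\eta+\varepsilon\zeta)v(\xi_M)$ and all its derivatives are $O(\varepsilon)$ for $\xi_M$ in a compact subset of $X_M^\circ$ and $|\zeta|\le1$. With $n_B=\dim X_B$, this gives
\[
|\psi_y*L(D)h(x)|\le C\varepsilon\cdot\varepsilon^{n_B}(1+\varepsilon|x_B|)^{-n_B-1}\prod_{m\in M}(1+|x_m|/y_m)^{-n_m-1}.
\]
The factor $\varepsilon^{n_B}(1+\varepsilon|x_B|)^{-n_B-1}$ has $L^p$ norm comparable to $\|g\|_p$. In each variable of $M$,
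\[
\sum_{j=-1}^{T_m+2}2^{jn_m/p}(1+2^j|x_m|)^{-n_m-1}\le C\min\big(2^{T_mn_m/p},\,|x_m|^{-n_m/p},\,|x_m|^{-n_m-1}\big),
\]
and the right side has $L^p$ norm at most $CT_m^{1/p}$. This proves Claim C.

If \eqref{BB} held, the three claims would give $(c-C\varepsilon)\Pi^{1/p}\|g\|_p\le CT$. Fixing $\varepsilon$ small and letting $T\to\infty$ gives a contradiction. This completes the proof of Theorem \ref{thm-main}.

\subsection{Proofs of Corollaries \ref{cor-dual} and \ref{cor-ex}}

\begin{proof}[Proof of Corollary \ref{cor-dual}]
Let $p=r'\ge p(L)$. By \eqref{BB} with $q=2$,
\[
|\langle\varphi,h\rangle|\le C\|\varphi\|_{\mathcal W^r}\big(\|h\|_1+\|\mathcal IL(D)h\|_p\big),\qquad h\in\cS_0 .
\]
The Hahn--Banach theorem in $L^1\oplus L^p$ gives $b\in L^\infty$ and $\theta\in\mathcal W^r$ with $\varphi=b+L(D)^*\theta$ and the required bounds. The bound for $b$ in $\mathcal W^r$ follows because $L(D)^*$ is bounded there. Conversely, such decompositions give \eqref{BB} on $\cS_0$ by duality, so $p\ge p(L)$.

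For forms, let $E=\bigotimes_m\Lambda^{l_m}\C^{n_m}$. Let the $m$-th component of $L(\xi)$ be interior multiplication by $\xi_m/|\xi_m|$ in the $m$-th factor. Then $\ker L(\xi)$ is a tensor product of subspaces as in Lemma \ref{lem-tensor}, because $l_m\ge1$. Hence $p(L)=1$. The adjoint $L(\xi)^*$ is a sum of exterior multiplications by the $\xi_m/|\xi_m|$, so $d_1\cdots d_NL(D)^*\theta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ex}]
(i) Let $v_0(\xi)$ be the symbol of $(\mathcal R_A)_{|A|\le k}$, and let $L(\xi)$ be the orthogonal projection onto $v_0(\xi)^\perp$. A null section has the form $v=\lambda(\xi_M)\,v_0(\xi_M,\eta)$ with $\lambda$ scalar.

Let $A\subset M$ with $1\le|A|\le k$. Freeze the variables of $M\setminus A$ at values for which $\lambda$ is not identically zero. The components of $v$ indexed by subsets of $A$ form the function
\[
\lambda\bigotimes_{m\in A}\big(1,-i\xi_m/|\xi_m|\big).
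\]
Lemma \ref{lem-tensor} gives $A\in\cD(v)$. Hence $\rho(\cD(v))\le\max(1,|M|/k)\le N/k$.

For $v=v_0$ and $M=[N]$, the family $\cD(v)$ consists exactly of the sets of size at most $k$, and its covering number is $N/k$. Thus $p(L)=N/k$. Both assertions follow from \eqref{sum} and Theorem \ref{thm-main}, since $\|(\mathcal R_Au)_A\|_Y\asymp\|u\|_Y$.

(ii) The Poisson integral of $h$ is pluriharmonic exactly when $\widehat h$ vanishes on the orthants with mixed signs. Let $L$ be the indicator function of their union. A null section with $M\ne[N]$ is supported on one orthant, so its covering number is $1$.

A null section with $M=[N]$ has the form
\[
v=a\prod_m(1+\operatorname{sgn}\xi_m)+b\prod_m(1-\operatorname{sgn}\xi_m).
\]
The coefficient of $\prod_{m\in A}\operatorname{sgn}\xi_m$ is $a+(-1)^{|A|}b$. If it is nonzero for $A=[N]$, the covering number is $1$. Otherwise $\cD(v)$ consists of all proper subsets of $[N]$, and the covering number is $N/(N-1)$. Apply Theorem \ref{thm-main} with $q=p$.

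(iii) Put
\[
v_0(\xi)=\Big(\frac{\xi_1\otimes\xi_1}{|\xi_1|^2},\frac{\xi_2\otimes\xi_2}{|\xi_2|^2}\Big),
\]
and let $L(\xi)$ be the orthogonal projection onto $v_0(\xi)^\perp$. As either variable varies, the lines $\C v_0(\xi)$ have trivial intersection, so $p(L)\le2$. The section $v_0$ has covering number $2$, so $p(L)=2$.

The field $h=(\Delta_2\nabla_1^2u,\Delta_1\nabla_2^2u)$ satisfies $L(D)h=0$, and every $h\in\cS_0$ with $L(D)h=0$ has this form with $u\in\cS_0$. For $p=n/(n-1)$ we have $\|h\|_{Y_{p,2}}\asymp\|\nabla_1\nabla_2u\|_p$. By Theorem \ref{thm-main}, the inequality holds exactly when $n/(n-1)\ge2$.
\end{proof}

\appendix

\section{Rigidity on finite grids}

\begin{proof}[Proof of Lemma \ref{lem-rigid}]
We use induction on the number of members of $\cD$. The empty family is rigid. Let $\cD$ be nonempty, and put
\[
\cD_m=\{A:A\cup\{m\}\in\cD\},\qquad B=\{m:\cD_m=\cD\},\qquad M=[N]\setminus B .
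\]
Since $\rho(\cD)>1$, the set $M$ is nonempty. Let $\cD'$ consist of the members of $\cD$ contained in $M$. Then $A\in\cD$ if and only if $A\cap M\in\cD'$. Adjoining $B$ to each set of a fractional cover of $M$ shows that
\[
\rho(\cD')\ge\rho(\cD)>p .
\]
A function belongs to $\cF_\cD$ exactly when it belongs to $\cF_{\cD'}$ for each fixed value of the variables in $B$.

For $\eta\in X_B^\circ$ and a grid $\Gamma$ in the variables of $M$, put
\[
\cN_\eta(\Gamma)=\{v:\Gamma\to E\mid v\in\cF_{\cD'},\ L(\cdot,\eta)v=0\}.
\]
It suffices to find one grid such that $\cN_\eta(\Gamma)=\{0\}$ for all $\eta$ and all $\Gamma$ containing it.

For $m\in M$, the family $\cD_m$ is hereditary and strictly contained in $\cD$. So $\rho(\cD_m)>p$, and $\cD_m$ is rigid by induction. Let $\Xi$ be a grid that works for all these families.

{\flushleft\bf Step 1.} For $\Gamma\supset\Xi_M$, the restriction map $\cN_\eta(\Gamma)\to\cN_\eta(\Xi_M)$ is injective.

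We enlarge one factor at a time. Suppose that $\Xi_M\subset G\subset G'$, that $G$ and $G'$ differ only in the $m$-th factor, and that $v\in\cN_\eta(G')$ vanishes on $G$. Fix $*\in G_m$. Then $v$ equals $v$ minus the function obtained by setting its $m$-th variable to $*$. So $v$ is a sum of terms $v_A$ with $m\in A\in\cD'$.

For each $k\in B$, adjoin to $\Xi_k$ a new element labelled $\eta_k$. View $v$ as a function on the slice through these new elements, and extend it by zero to $G'\times\prod_{k\in B}(\Xi_k\sqcup\{\eta_k\})$. The extension is a sum of terms depending on sets $A\cup B\in\cD_m$, and it is annihilated by $L$. It vanishes because $\cD_m$ is rigid. Hence $v=0$.

{\flushleft\bf Step 2.} For each $\eta$ there is $\Gamma^0\supset\Xi_M$ with $\cN_\eta(\Gamma^0)=\{0\}$.

Choose $\Gamma^0\supset\Xi_M$ so that $\dim\cN_\eta(\Gamma^0)$ is minimal. By Step 1, for every $\Gamma\supset\Gamma^0$ the restriction $\cN_\eta(\Gamma)\to\cN_\eta(\Gamma^0)$ is injective, and hence bijective.

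Suppose that $0\ne v^0\in\cN_\eta(\Gamma^0)$. Given $\xi\in X_M^\circ$, adjoin to each $\Gamma_m^0$ a new element labelled $\xi_m$. Let $v(\xi)$ be the value of the unique extension of $v^0$ at the point all of whose coordinates are new. This extension is the unique solution of a finite linear system whose coefficients are smooth and homogeneous in $\xi$. So $v$ is smooth and homogeneous, and $L(\xi,\eta)v(\xi)=0$.

If $\xi$ is the label of a point of $\Gamma^0$, the extension is obtained by copying values. So $v$ agrees there with $v^0$, and $v\ne0$.

Finally, adjoin two new elements to each factor. By uniqueness, the extension of $v^0$ agrees with $v$ on the grid formed by the new elements. Hence $\delta_Av=0$ for all $A\notin\cD'$.

Thus $(M,\eta,v)$ is a null section with $\rho(\cD(v))\ge\rho(\cD')>p$. This contradicts $p\ge p(L)$.

{\flushleft\bf Step 3.} For a fixed grid $\Gamma^0$, the condition $\cN_\eta(\Gamma^0)=\{0\}$ is open in $\eta$. By homogeneity, $\eta$ may be restricted to a compact product of spheres. So finitely many grids from Step 2 serve all $\eta$. By Step 1, $\cN_\eta(\Gamma)=\{0\}$ for every $\eta$ and every grid $\Gamma$ containing all of them.
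\end{proof}

\end{document}
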